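# Fully coupled forward–backward SDEs with infinite-activity jumps and quadratic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness, on an arbitrary time interval and without monotonicity, for multidimensional fully coupled FBSDEs with jumps and a non-degenerate Brownian part. The jumps may have infinite activity and infinite variation, and their size may depend on $(X,Y,Z)$. The drift and the driver need only be measurable in $(t,x)$, and the driver may grow quadratically. The main step is a gradient estimate for the associated quasilinear integro-differential system, proved by blow-up.

## 1. Introduction

We study the system

$$
\begin{aligned}
X_t&=x+\int_{t_0}^t f(s,X_s,Y_s,Z_s,U_s)\,ds+\int_{t_0}^t\sigma(s,X_s,Y_s)\,dB_s+\int_{t_0}^t\!\!\int_E\varphi(s,X_{s-},Y_{s-},Z_s,e)\,\tilde N(ds,de),\\
Y_t&=h(X_T)+\int_t^T g(s,X_s,Y_s,Z_s,U_s)\,ds-\int_t^T Z_s\,dB_s-\int_t^T\!\!\int_E U_s(e)\,\tilde N(ds,de),
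\end{aligned}\tag{1}
$$

with $X\in\mathbb R^n$ and $Y\in\mathbb R^m$. Here $B$ is a $d$-dimensional Brownian motion and $N$ is a Poisson random measure, both relative to a filtration satisfying the usual conditions. The intensity $\nu$ is a $\sigma$-finite measure on $E=\mathbb R^\ell\setminus\{0\}$, and $\tilde N=N-dt\,\nu$.

### Previous results

*With jumps.* Global well-posedness is known under monotonicity conditions, from Wu [21] to the recent infinite-activity, mean-field theorem of Feng and Garry [6]. Short-time results are due to Li and Wei [12].

In the non-degenerate setting without monotonicity, the best result I know is that of Shamarova and Sá Pereira [18], who extend the four step scheme [15]. They assume:

- finite jump activity;
- smooth coefficients and $h\in C_b^{2+\beta}$;
- at most small quadratic growth of $g$;
- a jump coefficient independent of $z$ and satisfying a Jacobian condition, (B7).

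Remark 1 below shows that (B7) forces $\varphi$ to be independent of $y$ as well.

*Without jumps.* Delarue [5] treats Lipschitz coefficients. Quadratic systems are treated by Xing and Žitković [23] when $\sigma=\sigma(t,x)$. Jackson [8] allows $\sigma=\sigma(t,x,y)$, for drivers that are Lipschitz in $x$ and have the triangular structure of Bensoussan and Frehse [1]. Measurable coefficients are treated in [14, 16], with $\sigma$ independent of $y$.

### What is new

1. Finite activity and the Jacobian condition are removed. The jump size may depend on $Y$ and on $Z$, with arbitrary Lipschitz constants.
2. No regularity of $f,g$ in $(t,x)$ is needed, and $\sigma,\varphi,h$ are only Lipschitz.
3. One structural condition covers small quadratic growth, up to the optimal constant, and triangular quadratic–exponential growth of any size.
4. Uniqueness is proved among general bounded solutions, not only Markovian ones. The uniqueness in the square-integrable class asserted in [18] is false in general (Remark 2). We prove it for drivers of linear growth.

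The results contain the existence, representation and regularity statements of the main theorem of [18]. For $\nu=0$ they contain the Lipschitz case of Delarue's theorem and Jackson's existence theorem for quadratic FBSDEs, and they remove the regularity of $f,g$ in $x$ from both. They do not cover the monotone theory, in which $\sigma$ may degenerate.

### Ideas taken from elsewhere

The blow-up method is that of Gidas and Spruck [7]. Applying the weak Harnack inequality to scalar functions of a vector solution follows Caffarelli [3]. Exponentiating such functions follows [11], and the nested exponentials in Section 9 come from [1]. The Lyapunov terminology and condition (I2) are adapted from [23]. Bounding Lévy operators by a maximal function of $D^2u$ goes back to Bony [2]. The forward equation is solved by Zvonkin's transformation [24]; see Xie and Zhang [22] for the jump case.

## 2. Results

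Write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$, $\mathbb E_t$ for conditional expectation, and

$$a=\sigma\sigma^\top,\qquad Q=|z|^2+\|w\|_\nu^2 .$$

A *solution* of (1) has $X,Y$ adapted and càdlàg, and $Z,U$ predictable with $\int(|Z|^2+\|U\|_\nu^2)dt<\infty$ a.s. It is *tame* if $Y$, $Z$ and $\|U\|_\nu$ are essentially bounded.

All coefficients are Borel. We assume that for every $R$ there are a constant $C_R$ and a nondecreasing function $\omega_R$ on $(0,1]$, with $\omega_R(0+)=0$, such that the following hold on the set $\{|y|\le R,\ \|w\|_\infty\le R\}$.

**(H1)** $h$ is bounded and Lipschitz, $C_R^{-1}I\le a\le C_RI$, and $\sigma$ is $C_R$-Lipschitz in $(x,y)$.

**(H2)** The map $(x,y,z)\mapsto\varphi(t,x,y,z,\cdot)\in L^2(\nu)$ is $C_R$-Lipschitz, $\|\varphi(t,0,0,0,\cdot)\|_\nu\le C_R$, and

$$\int(|\varphi|\wedge r)(|\varphi|\wedge1)\,d\nu\le\omega_R(r)\quad(0<r\le1),\qquad \Big|\int_{|\varphi|>1}\varphi\,d\nu\Big|\le C_R.\tag{2}$$

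**(H3)** $|f|\le C_R(1+\sqrt Q)$ and $|g|\le C_R(1+Q)$. Where also $Q\le R^2$, both $f$ and $g$ are $C_R$-Lipschitz in $(y,z,w)$, with $w$ measured in $L^2(\nu)$.

Condition (2) holds if $|\varphi|\le\rho_R(e)$ for some $\rho_R\in L^2(\nu)$. It also holds if $\nu$ is finite and $\int\varphi\,d\nu$ is bounded.

For $\psi\in L^2(\nu;\mathbb R^n)$ put

$$\Delta_\psi v(x)=v(x+\psi(\cdot))-v(x),\qquad I_\psi v(x)=\int\big(\Delta_\psi v(x)-\nabla v(x)\psi\big)\,d\nu .$$

For a function $u(t,x)$ put

$$\sigma[u]=\sigma(t,x,u),\quad z[u]=\nabla u\,\sigma[u],\quad \psi[u]=\varphi(t,x,u,z[u],\cdot),\quad w[u]=\Delta_{\psi[u]}u,$$

and define $a[u],f[u],g[u]$ by substitution. The system associated with (1) is

$$\partial_tu+\tfrac12a[u]:D^2u+I_{\psi[u]}u+\nabla u\,f[u]+g[u]=0,\qquad u(T)=h.\tag{3}$$

Quadratic systems need an a priori bound and a structural condition. Both refer to a compact set $\mathcal D\subset\mathbb R^m$. The a priori bound is:

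**(I)** Every tame solution, started from any $(t_0,x)$, has $Y_{t_0}\in\mathcal D$.

For $H\in C^2(\mathbb R^m)$, the drift of $H(Y)$ is given by

$$\mathcal AH=\tfrac12\operatorname{tr}\big(z^\top D^2H(y)z\big)+\int\big(H(y+w)-H(y)-\nabla H(y)\cdot w\big)d\nu-\nabla H(y)\cdot g .$$

Let $\chi\in\{0,1\}$. Call $H$ a *$\chi$-Lyapunov function on* $O\subset\mathcal D$ if, for some $c,C>0$,

$$\mathcal AH\ge cQ-C\big(1+|z^\top\nabla H|^2+\chi\|w\|_\nu^2\big)$$

for all $t,x,z$, all $y\in O$, and all $w\in L^2(\nu)$ with $y+w\in\mathcal D$ $\nu$-a.e. The structural condition is:

**(L$_\chi$)** For every compact $K\subset\mathcal D$ with more than one point and every $y_0\in K$, there is a $\chi$-Lyapunov function $H$ on a neighbourhood of $K$ in $\mathcal D$ such that $H(y_0)<\max_KH$.

Clearly (L$_0$) implies (L$_1$). The two coincide when $\nu$ is finite.

**Theorem 1.** *Assume (H1)–(H3), (I) and (L$_1$). Let $p=2n+6$.*

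*(a) Problem (3) has a continuous solution $u:[0,T]\times\mathbb R^n\to\mathcal D$ that is uniformly Lipschitz in $x$ and lies in $W^{1,2}_{p,\mathrm{loc}}([0,T)\times\mathbb R^n)$. For every $(t_0,x)$, system (1) has a tame solution, adapted to the filtration of $(B,N)$, with*

$$Y_t=u(t,X_t),\qquad Z_t=z[u](t,X_{t-}),\qquad U_t=w[u](t,X_{t-}).\tag{4}$$

*(b) This is the only tame solution. If (L$_0$) holds, it is the only solution for which $Y$ takes values in $\mathcal D$.*

*(c) Suppose also that $h\in C_b^{2+\beta}$, and that $\sigma,f,g$ and the $L^2(\nu)$-valued map $\varphi$ are Hölder continuous in $(t,x)$, uniformly when $|y|+Q+\|w\|_\infty$ is bounded. Then $u\in C_b^{1+\alpha/2,2+\alpha}([0,T]\times\mathbb R^n)$ for some $\alpha>0$.*

Hölder seminorms are taken over distances at most $1$.

The next proposition gives explicit sufficient conditions. Let $z^i$ be the $i$th row of $z$, and put

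$$Q_i=|z^i|^2+\|w^i\|_\nu^2,\qquad j_\kappa(v)=\kappa^{-1}\int(e^{\kappa v}-1-\kappa v)\,d\nu\quad(\kappa>0).$$

**Proposition 2.** *Assume (H1)–(H3). Condition (I) holds with $\mathcal D=\bar B_M$ in each of the following cases.*

**(I1)** *There are $c_1,c_2,c_3\ge0$ such that*
$$y\cdot g\le\tfrac12Q+c_1+c_2|y|^2+c_3\|w\|_\infty^2\quad\text{whenever }z^\top y=0.$$
*Here $M^2=(\|h\|_\infty^2+2c_1T)e^{2(c_2+4c_3)T}$.*

**(I2)** *There are vectors $\xi_1,\dots,\xi_k$ positively spanning $\mathbb R^m$ such that, for each $i$,*
$$\xi_i\cdot g\le c(1+|y|+\|w\|_\infty)+j_\kappa(\xi_i\cdot w)\quad\text{whenever }z^\top\xi_i=0.$$
*Here $M$ is some finite constant.*

*Condition (L$_\chi$) holds for $\mathcal D=\bar B_M$ if one of the following holds for $|y|\le M$ and $\|w\|_\infty\le2M$.*

**(S)** *Small growth: $g=zl+g_0$, where $|l|\le C_0(1+\sqrt Q)$ and*
$$|g_0|\le\tfrac\gamma2Q+C(1+\chi\|w\|_\nu^2),\qquad\gamma M<1.$$

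**(T)** *Triangular growth: $g^i=z^i\cdot l^i+g_0^i$, where $|l^i|\le C_0(1+\sqrt Q)$ and*
$$\pm g_0^i\le C\Big(1+\sum_{j<i}Q_j+\chi\|w\|_\nu^2\Big)+j_\kappa(\pm w^i)+\vartheta(Q),$$
*with $\vartheta$ nonnegative, nondecreasing and $o(s)$ as $s\to\infty$.*

Condition (I) persists when $\mathcal D$ is enlarged. So if (I) holds, and (T) holds with $\chi=0$ for every $M$, then uniqueness holds among all solutions with bounded $Y$.

**Corollary 3.** *Assume (H1)–(H3) and $|g|\le c(1+|y|+|z|+\|w\|_\nu)$. Then (1) has exactly one solution with $\mathbb E\int(|Y|^2+|Z|^2+\|U\|_\nu^2)dt<\infty$, and it satisfies (4).*

**Remark 1 (comparison with [18]).** Under (B1)–(B8) of [18], restrict $\nu$ to the common support of $\varphi$, which has finite mass. Then (H1)–(H3) and the hypotheses of Theorem 1(c) hold, and (B3) gives (I1). We read the smallness condition in (B5) at the a priori bound, as in assumption (A5) there. It then gives (S) with $\gamma M<1/2$. Condition (B7) is not needed.

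In fact (B7), read at every $(t,x)$, forces $\partial_y\varphi=0$. Put $A=I+\partial_x\varphi$. The condition requires
$$\int|\det(A+\partial_y\varphi\,\pi)|^{-1}d\nu<\infty\quad\text{for every }m\times n\text{ matrix }\pi .$$
Taking $\pi=0$ shows that $A$ is invertible a.e. If $\pi$ is $s$ times a matrix unit, the determinant is $(1+sb)\det A$, where $b$ is an arbitrary entry of $A^{-1}\partial_y\varphi$. Let $\mu$ be the image of $1_{b\ne0}|b\det A|^{-1}\nu$ under $-1/b$. Then $\int|s-s'|^{-1}\mu(ds')<\infty$ for every $s$. Hence $\mu([s-\rho,s+\rho])=o(\rho)$ at every $s$, so $\mu=0$ and $b=0$ a.e.

**Remark 2 (the uniqueness class).** Take $n=m=d=T=1$, $\sigma=1$, $f=\varphi=h=0$ and $g=yz$. These data fall under the hypotheses of [18], and $(Y,Z,U)=0$ is a solution.

Let $V_t=1+\int_0^t(1-s)^{-2}dB_s$, and let $\tau$ be its first zero. By time change, $\mathbb P(\tau>t)\le C(1-t)^{3/2}$. Put
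$$Y_t=(1-t)V_{t\wedge\tau},\qquad Z_t=(1-t)^{-1}1_{t\le\tau},\qquad U=0 .$$
Then $dY=-YZ\,dt+Z\,dB$, $Y_0=1$ and $Y_1=0$. Moreover $\mathbb E\int Z^2dt<\infty$ and $0\le Y\le1+\int Z\,dB$. This is a second square-integrable solution.

**Remark 3 (sharpness of (S)).** Take $\nu=0$, $\sigma=I$, $f=0$, $g=\frac12|z|^2y$ and $|h|=1$. For a tame solution, $|Y|^2-1$ solves a linear equation with zero terminal value, so (I) holds with $M=1$. Here $\gamma=1$, and (3) is the time-reversed harmonic map flow into the sphere. Its gradient can blow up in finite time [4, 17]. Thus $\gamma M<1$ cannot be replaced by $\gamma M\le1$.

## 3. Analytic tools

In each argument $R$ is fixed large enough, and we write $\omega=\omega_R$. Call $\psi\in L^2(\nu;\mathbb R^n)$ *admissible* if it satisfies (2). In that case $\nu(|\psi|>1)\le\omega(1)$ and $\||\psi|\wedge r\|_\nu^2\le\omega(r)$.

Throughout, $0<r\le1$ and $q\in\{p/2,p\}$, so that $q>n+2$. For $v\in C_b^1(\mathbb R^n)$ define the sublinear operator

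$$\mathcal N_rv(x)=\sup_{k\ne0}\frac{|\nabla v(x+k)-\nabla v(x)|}{|k|\wedge r}.$$

**Lemma 4.** *For admissible $\psi,\psi'$,*

$$|I_\psi v|\le\omega(r)\mathcal N_rv+C\|v\|_{C^1},\qquad |I_\psi v-I_{\psi'}v|\le2\omega(r)^{1/2}\|\psi-\psi'\|_\nu\,\mathcal N_rv,\tag{5}$$

$$\|\Delta_\psi v\|_\nu\le\omega(r)^{1/2}\big(\|\nabla v\|_\infty+\tfrac2r\|v\|_\infty\big),\qquad \|\Delta_\psi v-\Delta_{\psi'}v\|_\nu\le\|\nabla v\|_\infty\|\psi-\psi'\|_\nu,\tag{6}$$

$$\|\Delta_\psi v(x+k)-\Delta_\psi v(x)\|_\nu\le C|k|\,\mathcal N_1v(x).\tag{7}$$

*If $v\in W^{2,q}_{\rm loc}$, then $|D^2v|\le C\mathcal N_rv$ a.e., and*

$$\|\mathcal N_rv\|_{L^q(B_r(x))}\le C\big(\|D^2v\|_{L^q(B_{2r}(x))}+r^{n/q-1}\|\nabla v\|_\infty\big).\tag{8}$$

*Proof.* On $\{|\psi|\le1\}$, the integrand of $I_\psi v$ is at most $|\psi|(|\psi|\wedge r)\mathcal N_rv$. By (2), the rest of the integral is at most $C\|v\|_{C^1}$. The integrands for $\psi$ and $\psi'$ differ by at most
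$$|\psi-\psi'|\,(|\psi|\wedge r+|\psi'|\wedge r)\,\mathcal N_rv .$$
Cauchy–Schwarz completes the proof of (5). The bounds (6) are immediate.

The second difference $v(x+k+l)-v(x+k)-v(x+l)+v(x)$ is symmetric in $k,l$. If $|k|\le|l|$, integrating along $k$ bounds it by $3|k|(|l|\wedge1)\mathcal N_1v(x)$. In that case also $|k|(|l|\wedge1)\le|l|(|k|\wedge1)$. So the bound holds for all $k,l$, and (7) follows.

For $|k|\le r$, Morrey's inequality gives
$$\frac{|\nabla v(x+k)-\nabla v(x)|}{|k|}\le C\Big(\frac1{|B_{|k|}|}\int_{B_{|k|}(x)}|D^2v|^{n+1}\Big)^{1/(n+1)}.$$
For $|k|>r$, the quotient in $\mathcal N_r$ is at most $2\|\nabla v\|_\infty/r$. The maximal theorem in $L^{q/(n+1)}$ gives (8). Finally, $|D^2v|\le C\mathcal N_rv$ wherever $\nabla v$ is differentiable. ∎

This proof makes no change of variables $x\mapsto x+\psi$, which is why no Jacobian condition is needed.

For a time interval $J$ of length at most $r^2$, put

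$$\|F\|_{q,r,J}=\sup_x\Big(r^{-n-2}\int_J\int_{B_r(x)}|F|^q\Big)^{1/q},$$

$$[\![v]\!]_{q,r,J}=r^{-2}\sup_{J\times\mathbb R^n}|v|+r^{-1}\sup_{J\times\mathbb R^n}|\nabla v|+\|\partial_tv\|_{q,r,J}+\|D^2v\|_{q,r,J}.$$

By (8), $\|\mathcal N_rv\|_{q,r,J}\le C[\![v]\!]_{q,r,J}$. By the parabolic Sobolev embedding [11, Ch. II], a bound on $[\![v]\!]_{q,r,J}$ gives a uniform Hölder bound for $\nabla v$ and a uniform $\frac12$-Hölder bound for $v$ in time.

We use three classical facts. Let $L=\partial_t+\frac12\bar a:D^2$, where $\bar a(t,x)$ is Borel and symmetric, with $\Lambda^{-1}I\le\bar a\le\Lambda I$.

**(P1) Solvability.** Suppose $\bar a$ is $(\Lambda/r)$-Lipschitz in $x$ and $\|F\|_{q,r,J}<\infty$. There is a unique $v$ with $[\![v]\!]_{q,r,J}<\infty$ that solves $Lv+F=0$ and vanishes at the right endpoint of $J$. It satisfies
$$[\![v]\!]_{q,r,J}\le C(n,\Lambda)\|F\|_{q,r,J}.$$

The version in $L^q(J\times\mathbb R^n)$, with bounded lower-order coefficients allowed, is in [9]. To obtain the stated form, scale to $r=1$ and apply that version to $v\exp(-\sqrt{1+|x-x_0|^2})$. Then take the supremum over $x_0$ and use the embedding.

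**(P2) Maximum principle** [13, Ch. VII]. A bounded continuous $W^{1,2}_{q,\rm loc}$ solution of $Lv=0$ on $J\times\mathbb R^n$ is bounded by the supremum norm of its terminal value.

**(P3) Weak Harnack inequality** [10], [13, Ch. VII]. There are $\theta,C>0$, depending only on $n,\Lambda$, with the following property. Let $\mathcal C_\rho=(0,4\rho^2)\times B_{2\rho}$ and $\mathcal C'_\rho=(2\rho^2,3\rho^2)\times B_\rho$. If $0\le W\in W^{1,2}_{n+1}(\mathcal C_\rho)$ and $LW\le F$, then
$$\Big(\frac1{|\mathcal C'_\rho|}\int_{\mathcal C'_\rho}W^\theta\Big)^{1/\theta}\le C\Big(\inf_{(0,\rho^2)\times B_\rho}W+\rho^{n/(n+1)}\|F\|_{L^{n+1}(\mathcal C_\rho)}\Big).$$

We also need an elementary property of Lyapunov functions.

**Lemma 5.** *Suppose $\mathcal AH\ge cQ-C(1+|z^\top\nabla H|^2+\Xi)$ on $O\subset\mathcal D$, for some function $\Xi\ge0$. Given $C_0$, for large $\lambda$ the function $G=e^{\lambda H}$ satisfies, on $O$,*

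$$\mathcal AG\ge c'Q+C_0|z^\top\nabla G|(1+\sqrt Q)-C'(1+\Xi),\qquad c'>0.\tag{9}$$

*Proof.* Convexity of the exponential gives $\mathcal AG\ge\lambda G\big(\mathcal AH+\frac\lambda2|z^\top\nabla H|^2\big)$. Now use $\nabla G=\lambda G\nabla H$, Young's inequality, and the fact that $G$ lies between positive constants on $\mathcal D$. ∎

## 4. Local solutions of the integro-differential system

Fix a terminal time $t_1$ and $0<\tau\le1\wedge t_1$. Put $J_r=[t_1-r^2,\,t_1-r^2/4]$ and

$$\|F\|_*=\sup_{r^2\le\tau}r\|F\|_{p,r,J_r},\qquad[\![v]\!]_*=\sup_{r^2\le\tau}r[\![v]\!]_{p,r,J_r}.$$

Thus $|\nabla v|\le[\![v]\!]_*$ and $|v(t,x)|\le[\![v]\!]_*\sqrt{t_1-t}$.

**Lemma 6.** *Let $\bar a$ be $\Lambda$-Lipschitz in $x$, and let $\|F\|_*<\infty$. Then $Lv+F=0$ has a unique solution with $[\![v]\!]_*<\infty$, and $[\![v]\!]_*\le C(n,\Lambda)\|F\|_*$.*

*Proof.* Let $r_k=2^{-k}\sqrt\tau$, and let $v_k$ solve the equation with source $F1_{J_{r_k}}$ and zero terminal value. It vanishes after $J_{r_k}$. By (P1) on $J_{r_k}$ and (P2) at earlier times, $|v_k|\le Cr_k\|F\|_*$. So $\sum v_k$ converges uniformly, and each partial sum $V$ satisfies $|V|\le C\sqrt{t_1-t}\,\|F\|_*$.

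Apply (P1) on $J_r\cup J_{r/2}$ to $\eta(t)V$, where $\eta=1$ on $J_r$, $\eta=0$ at the right endpoint, and $|\eta'|\le Cr^{-2}$. This gives $[\![V]\!]_{p,r,J_r}\le C\|F\|_*/r$. The bound and the equation pass to the limit by weak compactness. Uniqueness follows from (P2). ∎

For bounded Lipschitz terminal data $h_1$, let $P(t)=e^{(t_1-t)\Delta}h_1$ be the heat extension. It satisfies

$$|P-h_1|\le C\sqrt{t_1-t},\qquad|\nabla P|\le C,\qquad|\partial_tP|+|D^2P|\le C(t_1-t)^{-1/2}.$$

Call a solution $u$ of the equation in (3) on $[t_0,t_1]$, with $u(t_1)=h_1$, *regular* if both of the following hold:

- $[\![u]\!]_{p,1,J}<\infty$ for every compact interval $J\subset[t_0,t_1)$ of length at most $1$;
- $[\![u-P]\!]_*<\infty$ for some $\tau$.

The restriction of a regular solution to an interval with an earlier terminal time is again regular. This follows from the embedding and from $r\|F\|_{p,r,J}\le r^{1-(n+2)/p}\|F\|_{p,1,J}$.

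Consequently, if $u$ is regular on $[t_0,T]$, then for each $t_1\in(t_0,T]$ there is $C$ such that, for all small $r$,

$$\|\mathcal N_ru\|_{p,r,J_r}\le C/r,\qquad|u(t,x)-u(t_1,x)|\le Cr\quad(t_1-r^2\le t\le t_1).\tag{10}$$

**Proposition 7.** *Assume (H1)–(H3). There is a regular solution on $[(t_1-\tau_0)^+,t_1]$, where $\tau_0>0$ depends on $(t_1,h_1)$ only through a bound for $\|h_1\|_\infty+\operatorname{Lip}h_1$. Regular solutions with the same terminal data coincide on their common interval.*

*Proof.* Take $\bar a=a(t,x,h_1(x))$ and write $u=P+v$. The equation becomes $Lv+LP+\mathcal G(P+v)=0$, where

$$\mathcal G(u)=\tfrac12(a[u]-\bar a):D^2u+I_{\psi[u]}u+\nabla u\,f[u]+g[u].$$

The norm $\|LP\|_*$ is bounded independently of $\tau$.

Let $[\![v]\!]_*,[\![v']\!]_*\le A$, and put $u'=P+v'$ and $\delta=[\![v-v']\!]_*$. On $J_r$, with constants depending on $A$,

$$|u-h_1|\le Cr,\qquad\|u\|_{C^1}\le C,\qquad\|\mathcal N_ru\|_{p,r,J_r}\le C/r,$$

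$$|u-u'|\le r\delta,\qquad|\nabla(u-u')|\le\delta,\qquad\|\mathcal N_r(u-u')\|_{p,r,J_r}\le C\delta/r.$$

By (H1), (H2) and (6), the quantities $z[u]$, $\|w[u]\|_\nu$ and $\|w[u]\|_\infty$ are bounded, and
$$|z[u]-z[u']|+\|\psi[u]-\psi[u']\|_\nu+\|w[u]-w[u']\|_\nu\le C\delta.$$
Now (5) and (H3) give

$$\|\mathcal G(u)\|_*\le\epsilon,\qquad\|\mathcal G(u)-\mathcal G(u')\|_*\le\epsilon\delta,\qquad\text{where }\ \epsilon=C_A\big(\sqrt\tau+\omega(\sqrt\tau)^{1/2}\big).$$

Choose $A$ large and then $\tau$ small. Lemma 6 and the contraction principle give existence.

Two regular solutions lie in a common ball for small $\tau$, so the same estimate shows that they agree near $t_1$. The restriction property and continuity extend the equality to their whole common interval. ∎

## 5. From the integro-differential system to the FBSDE

**Lemma 8.** *Let $\bar a$ be $\Lambda$-Lipschitz in $x$. There are $\epsilon_0,r_0,C>0$, depending only on $n$, $\Lambda$ and the bounds in (2), with the following property. Let $r\le r_0$, let $J=[s_0,s_1]$ have length at most $r^2$, and let*
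$$dX=b_t\,dt+\sigma_t\,dB+\int\psi_t(e)\,\tilde N(dt,de)\quad\text{on }J.$$
*Assume that $\psi_t$ is admissible, $|\sigma_t\sigma_t^\top-\bar a(t,X_t)|\le\epsilon_0$, and $\mathbb E_t\int_t^{s_1}|b_s|ds\le\Lambda r$ for $t\in J$. Then, for Borel $F$,*

$$\mathbb E_t\int_t^{s_1}|F(s,X_s)|\,ds\le Cr^2\|F\|_{p/2,r,J}.\tag{11}$$

*Moreover, Itô's formula holds for $v(t,X_t)$ whenever $[\![v]\!]_{p,r,J}<\infty$.*

*Proof.* Let $q=p/2$, and let $F\ge0$ be continuous with compact support. For a small $\epsilon=\epsilon(n,\Lambda)$, (P1), (8) and the contraction principle give $v$ with

$$Lv+\epsilon\mathcal N_rv+F=0,\qquad v(s_1)=0,\qquad[\![v]\!]_{q,r,J}\le C\|F\|_{q,r,J}.$$

Let the superscript $\delta$ denote mollification in $x$ at scale $\delta$. For fixed $\psi$, this commutes with $I_\psi$. Hence, for a.e. $t$, all $x$, all admissible $\psi$ and all matrices $a'$ with $|a'-\bar a(t,x)|\le\epsilon_0$, Lemma 4 gives

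$$\partial_tv^\delta+\tfrac12a':D^2v^\delta+I_\psi v^\delta\le-F^\delta+\big(C\epsilon_0+C\delta+\omega(r)-\epsilon\big)(\mathcal N_rv)^\delta+C\|v(t)\|_{C^1}.$$

The middle term is nonpositive when $\epsilon_0,r_0,\delta$ are small.

The function $v^\delta$ is smooth in $x$ and absolutely continuous in $t$, so Itô's formula applies to it. Its stochastic integrands are bounded, by (6). We obtain

$$\mathbb E_t\int_t^{s_1}F^\delta(s,X_s)\,ds\le C\sup|v|+Cr\sup|\nabla v|\le Cr^2\|F\|_{q,r,J}.$$

Let $\delta\to0$. Since $\|F\|_{q,r,J}\le C_r\|F\|_{L^q}$, the occupation measure of $X$ is absolutely continuous. Approximation in $L^q$ and monotone convergence then give (11) for Borel $F$.

By stopping $X$ on leaving a large ball, (11) has the following consequence. If $F_k\to0$ in $L^q_{\rm loc}$, then $\int_J|F_k(t,X_t)|dt\to0$ in probability. This holds uniformly over families of such processes for which $\sup_J|X|$ is bounded in probability.

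Now let $[\![v]\!]_{p,r,J}<\infty$. Then $v^\delta\to v$ and $\nabla v^\delta\to\nabla v$ uniformly. Also $\partial_t(v^\delta-v)$, $D^2(v^\delta-v)$ and $\mathcal N_r(v^\delta-v)$ tend to zero in $L^q_{\rm loc}$. By (5) and (6), every term of Itô's formula for $v^\delta$ converges in probability. ∎

**Proposition 9.** *Let $u$ be a regular solution of (3) on $[t_0,T]$. The equation*

$$dX=f[u](t,X_t)\,dt+\sigma[u](t,X_t)\,dB+\int\psi[u](t,X_{t-})(e)\,\tilde N(dt,de),\qquad X_{t_0}=x,\tag{12}$$

*has a pathwise unique strong solution, and (4) defines a tame solution of (1).*

*Proof.* Write $b=f[u]$, $\psi=\psi[u]$ and $\bar a=a[u]$. The drift $b$ is bounded, $\sigma[u]$ is Lipschitz in $x$, and $\|\psi(t,x)\|_\nu\le C(1+|x|)$. We first work on a compact interval $J\subset[t_0,T)$ of length at most $r^2$, with $r$ small and an arbitrary initial random variable.

*The transformation.* By (5),
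$$\|\nabla\Phi\,b+I_\psi\Phi\|_{p,r,J}\le C(r+\omega(r))[\![\Phi]\!]_{p,r,J}.$$
So (P1) and the contraction principle give an $\mathbb R^n$-valued solution of

$$L\Phi+\nabla\Phi\,b+I_\psi\Phi+b=0\tag{13}$$

with zero terminal value and $[\![\Phi]\!]_{p,r,J}\le C$. In particular, $|\nabla\Phi|\le Cr\le\frac12$.

Put $\Sigma=(I+\nabla\Phi)\sigma[u]$ and $\Psi=\psi+\Delta_\psi\Phi$. By (H2), (6) and (7),

$$|\Sigma(t,x)-\Sigma(t,x')|+\|\Psi(t,x)-\Psi(t,x')\|_\nu\le V(t,x)|x-x'|,$$

where $V=C(1+\mathcal N_1u+\mathcal N_1\Phi)$ satisfies $\|V\|_{p,r,J}<\infty$.

*Approximation.* Let $b^k$ be spatial mollifications of $b$. Define $\psi^k$ like $\psi$, but with $\nabla u$ mollified. The $\psi^k$ are admissible and Lipschitz in $x$, and $\sup\|\psi^k-\psi\|_\nu\to0$.

Let $X^k$ solve the Lipschitz equation with coefficients $b^k,\sigma[u],\psi^k$. By linear growth, $\sup_J|X^k|$ is bounded in probability. By Lemma 8 and (13), the process $\hat X^k=X^k+\Phi(t,X^k)$ has diffusion coefficient $\Sigma$, a jump coefficient converging uniformly in $L^2(\nu)$ to $\Psi$, and drift

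$$e^k_t=\big[(I+\nabla\Phi)(b^k-b)+(I_{\psi^k}-I_\psi)\Phi\big](t,X^k_t).$$

By (5) and (11), $\int_J|e^k|dt\to0$ in probability.

*Convergence.* Let $\xi=\hat X^k-\hat X^j$, so that $|X^k-X^j|\le2|\xi|$. Put
$$A_t=\int_{\min J}^t\big(8V^2(s,X_s^k)+|e^k_s-e^j_s|\big)ds,$$
which is bounded in probability by (11). Itô's formula gives

$$e^{-A_t}|\xi_t|^2\le(\text{a local martingale starting at }0)+\int_{\min J}^t|e^k_s-e^j_s|\,ds+o(1)$$

as $k,j\to\infty$, with a deterministic $o(1)$. By Lenglart's inequality [19, Ch. I], $(X^k)$ is Cauchy uniformly in probability.

The limit $X$ inherits the bound (11) in expectation. To pass to the limit in the drift, write
$$b^k(X^k)-b(X)=(b^k-b^j)(X^k)+\big(b^j(X^k)-b^j(X)\big)+(b^j-b)(X),$$
and let $k\to\infty$ and then $j\to\infty$. The other coefficients are continuous in $x$. Thus $X$ is a strong solution on $J$. The same computation for two solutions, with no error terms, proves pathwise uniqueness.

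*Conclusion.* Concatenation gives a solution on $[t_0,T)$. By linear growth it is square integrable and extends to $T$. Itô's formula and (3) give the backward equation on compact subintervals of $[t_0,T)$. It extends to $T$ because $u$ is continuous and $g[u]$, $z[u]$ and $\|w[u]\|_\nu$ are bounded. ∎

In particular, under (I), every regular solution of (3) takes values in $\mathcal D$.

## 6. The gradient estimate and global existence

**Proposition 10.** *Assume (H1)–(H3) and (L$_1$). Let $u:(T_*,T]\times\mathbb R^n\to\mathcal D$ be a regular solution on $[t,T]$ for every $t\in(T_*,T)$. Then $\nabla u$ is bounded on $(T_*,T)\times\mathbb R^n$.*

*Proof.* Suppose not, and let $\Lambda(t)=\sup_{[t,T)\times\mathbb R^n}|\nabla u|$. Choose $(t_k,x_k)$ with $|\nabla u(t_k,x_k)|\ge\Lambda(t_k)/2\to\infty$. Then $t_k\to T_*$. Put

$$r_k=1/\Lambda(t_k),\qquad v_k(s,\xi)=u(t_k+r_k^2s,\ x_k+r_k\xi),\quad s\ge0.$$

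The domains of the $v_k$ exhaust $[0,\infty)\times\mathbb R^n$. We have $|\nabla v_k|\le1$ and $|\nabla v_k(0,0)|\ge\frac12$.

Let $L_k=\partial_s+\frac12a_k:D^2$, where $a_k$ is $a[u]$ in the new variables. The matrices $a_k$ are elliptic and Lipschitz in $\xi$, uniformly in $k$.

*Step 1: compactness.* Since $r_k^2\mathcal N_{r_k}u=\mathcal N_1v_k$, estimates (5) and (6) give

$$r_k^2|I_{\psi[u]}u|\le\omega(r_k)\mathcal N_1v_k+Cr_k,\qquad r_k^2\|w[u]\|_\nu^2\le C\omega(r_k).\tag{14}$$

With (H3), this yields $|L_kv_k|\le C+\omega(r_k)\mathcal N_1v_k$.

Fix a unit time interval $J$. Let $\eta(s)\in[0,1]$ be smooth, equal to $1$ on the first half of $J$ and to $0$ at its right endpoint. Then
$$|L_k(\eta v_k)|\le C+\omega(r_k)\mathcal N_1(\eta v_k).$$
The norm $[\![\eta v_k]\!]_{p,1,J}$ is finite by regularity. For large $k$, (P1) and (8) allow the last term to be absorbed, so this norm is at most $C$.

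Thus $\mathcal N_1v_k$ is bounded in $L^p_{\rm loc}$. Along a subsequence, $v_k\to v$ and $\nabla v_k\to\nabla v$ locally uniformly on $[0,\infty)\times\mathbb R^n$. Let $K\subset\mathcal D$ be the closure of the range of $v$. It has more than one point, because $\nabla v(0,0)\ne0$.

*Step 2: Lyapunov functions of $v$ are close to their maximum on most of a large cylinder.* Let $H$ be a $1$-Lyapunov function on a neighbourhood $O$ of $K$, and let $G=e^{\lambda H}$. By ellipticity and (H3),
$$|\nabla G(u)\cdot\nabla u\,f[u]|\le C_0|z[u]^\top\nabla G(u)|(1+\sqrt Q),$$
with $C_0$ independent of $\lambda$. Choose $\lambda$ by Lemma 5 for this $C_0$.

The integral term in $\mathcal AG$ is $O(\|w\|_\nu^2)$. Hence the chain rule, (3) and (9) give, a.e. on $\{u\in O\}$,

$$\big(\partial_t+\tfrac12a[u]:D^2\big)G(u)\ge-C\big(1+\|w[u]\|_\nu^2+|I_{\psi[u]}u|\big).$$

Fix $\rho$. For large $k$ we have $v_k(\mathcal C_\rho)\subset O$, and (14) gives
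$$L_kG(v_k)\ge-o(1)\,(1+\mathcal N_1v_k)\quad\text{on }\mathcal C_\rho.$$
The right side tends to zero in $L^{n+1}(\mathcal C_\rho)$.

Apply (P3) to $\max_KG+\epsilon_k-G(v_k)$, where $\epsilon_k\to0$ is chosen to make this function nonnegative on $\mathcal C_\rho$. In the limit, $W=\max_KG-G(v)$ satisfies

$$\frac1{|\mathcal C'_\rho|}\int_{\mathcal C'_\rho}W^\theta\le C\Big(\inf_{(0,\rho^2)\times B_\rho}W\Big)^\theta,\tag{15}$$

with $C$ independent of $\rho$. By the definition of $K$, the right side tends to zero as $\rho\to\infty$.

*Step 3: contradiction.* By (L$_1$), the relatively open sets $\{y\in K:H(y)<\max_KH\}$ cover $K$ as $H$ ranges over the functions in Step 2. Choose a finite subcover, with corresponding functions $G_1,\dots,G_j$. Then $\sum_i(\max_KG_i-G_i)^\theta$ has a positive minimum on $K$. This contradicts the sum of the inequalities (15) for large $\rho$. ∎

**Proof of Theorem 1(a).** Let $T_*$ be the infimum of the times $t\ge0$ such that (3) has a regular solution on $[t,T]$. By Proposition 7, $T_*<T$, and these solutions define a single function $u$ on $(T_*,T]$. It takes values in $\mathcal D$, and $\nabla u$ is bounded by Proposition 10.

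Proposition 7 therefore applies from every $t_1\in(T_*,T)$ with the same $\tau_0$. Choose $t_1<T_*+\tau_0$. The local solution from $t_1$ agrees with $u$ on $(T_*,t_1]$, so the two form a regular solution on $[(t_1-\tau_0)^+,T]$. Hence $T_*=0$, and the solution is regular on $[0,T]$. Proposition 9 completes the proof. ∎

## 7. Uniqueness: proof of Theorem 1(b)

At an atom $(t,e)$ of $N$, any solution satisfies $Y_t=Y_{t-}+U_t(e)$. By the compensation formula, if $Y$ stays in a closed set, then $Y_{t-}+U_t(e)$ lies in that set $dt\otimes\nu\otimes\mathbb P$-a.e. In particular, $\|U\|_\infty$ is bounded when $Y$ is.

Let $(X,Y,Z,U)$ be a solution. Assume either that it is tame, or that (L$_0$) holds and $Y\in\mathcal D$. In both cases

$$\mathbb E_t\int_t^T\big(|Z_s|^2+\|U_s\|_\nu^2\big)\,ds\le C.\tag{16}$$

In the first case this is clear. In the second, (L$_0$) with $K=\mathcal D$ and Lemma 5 give $G$ with $\mathcal AG\ge cQ-C$ on $\mathcal D$. Then (16) follows from Itô's formula and localization. If $\mathcal D$ is a single point, then $Z=U=0$.

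Put $\bar Y_t=u(t,X_t)$ and $\delta Y=Y-\bar Y$. Suppose $\delta Y_{t_1}=0$ for some $t_1\in(t_0,T]$, and let

$$\mu(r)=\sup_{t_1-r^2\le t\le t_1}\|\delta Y_t\|_{L^\infty}.$$

We show that $\mu(r)=0$ for small $r$.

**Step 1: $\mu(r)\to0$.** Let $t\in[t_1-r^2,t_1]$. On $[t,t_1]$, a jump of $X$ larger than $1$ has conditional probability $O(r^2)$, and the compensator of such jumps is $O(r^2)$. By (2) and (16), the drift, the Brownian part and the small jumps each contribute $O(r)$ in conditional mean. With (10), this gives

$$\mathbb E_t\sup_{t\le s\le t_1}|\bar Y_s-\bar Y_t|\le Cr.\tag{17}$$

For a tame solution, $|Y_t-\mathbb E_t\bar Y_{t_1}|\le Cr^2$. Hence $\mu(r)\le Cr$.

In the other case, let $\mathcal K_r\subset\mathcal D^2$ be the closure of the union of the supports of the laws of $(\bar Y_t,Y_t)$, $t\in[t_1-r^2,t_1]$. By right continuity, the path stays in $\mathcal K_r$ on this interval a.s. Let $\mathcal K=\bigcap_r\mathcal K_r$.

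Suppose $\mu(r)\not\to0$. Then $\mathcal K$ has a point off the diagonal. So for some $y_0$, the compact set
$$K=\{y_0\}\cup\{y:(y_0,y)\in\mathcal K\}$$
has more than one point. By (L$_0$) and Lemma 5, there are a function $G$ and a point $y_1\in K$ such that $G(y_1)>G(y_0)$ and $\mathcal AG\ge-C$ on a neighbourhood $O$ of $K$. By compactness there is $\eta\in(0,1)$ such that, for small $r$,

$$(\bar y,y)\in\mathcal K_r,\quad|\bar y-y_0|\le2\eta\quad\Longrightarrow\quad y\in O.$$

Take such an $r<\eta$. Since $(y_0,y_1)\in\mathcal K_r$, there is $t\in[t_1-r^2,t_1]$ for which the event
$$A=\{|\bar Y_t-y_0|+|Y_t-y_1|<r\}$$
has positive probability. Let $\tau=t_1\wedge\inf\{s\ge t:|\bar Y_s-\bar Y_t|>\eta\}$. On $A$, the process $Y$ stays in $O$ before $\tau$. Therefore

$$G(Y_t)\le\mathbb E_tG(Y_\tau)+Cr^2\quad\text{on }A.$$

By (17), outside an event of conditional probability at most $Cr/\eta$ we have $Y_\tau=Y_{t_1}=\bar Y_{t_1}$. Using (17) again, $\mathbb E_tG(Y_\tau)\le G(\bar Y_t)+Cr/\eta$. Hence $G(y_1)\le G(y_0)+Cr/\eta$, which is false for small $r$.

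**Step 2: the equation for $\delta Y$.** Let $\sigma_t$ and $\psi_t$ be the diffusion and jump coefficients of $X$. By Step 1 and (16), Lemma 8 applies on $J_r$ with $\bar a=a[u]$ for all small $r$, with constants independent of $r$. Put

$$\delta Z=Z-\nabla u\,\sigma_t,\qquad\delta U=U-\Delta_{\psi_t}u,\qquad S^2=|\delta Z|^2+\|\delta U\|_\nu^2.$$

Itô's formula and (3) give
$$d\,\delta Y=-\Gamma\,dt+\delta Z\,dB+\int\delta U\,\tilde N(dt,de),$$
where
$$\Gamma=(g-g[u])+\nabla u\,(f-f[u])+\tfrac12(\sigma_t\sigma_t^\top-a[u]):D^2u+(I_{\psi_t}-I_{\psi[u]})u.$$
Here $f,g$ are evaluated along the solution, and the functions of $u$ at $(t,X_{t-})$.

By (H1), (H2) and (6),
$$|Z-z[u]|+\|\psi_t-\psi[u]\|_\nu+\|U-w[u]\|_\nu\le C(S+|\delta Y|).$$
Use the Lipschitz part of (H3) when $S\le1$ and its growth part when $S>1$. Writing $\mathcal N=\mathcal N_ru(t,X_t)$, the two estimates in (5) give

$$|\Gamma|\le C(S^2+1+\mathcal N),\qquad|\Gamma|\le C\Big(S^2+(1+\mathcal N)|\delta Y|+\big(1+\omega(r)^{1/2}\mathcal N\big)S\Big).$$

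Since $\mu(r)$ is small, Young's inequality yields

$$2|\delta Y||\Gamma|\le S^2+C\min\Big\{(1+\mathcal N)\mu(r),\ \big(1+\mathcal N+\omega(r)\mathcal N^2\big)\mu(r)^2\Big\}.$$

**Step 3: iteration over scales.** Let $t\in J_r$ and $t'=t_1-r^2/4$. By (10) and (11), $\mathbb E_t\int_t^{t'}\mathcal N^2ds\le C$, and hence $\mathbb E_t\int_t^{t'}\mathcal N\,ds\le Cr$. Insert these bounds into

$$|\delta Y_t|^2+\mathbb E_t\int_t^{t'}S^2ds=\mathbb E_t|\delta Y_{t'}|^2+2\,\mathbb E_t\int_t^{t'}\delta Y\cdot\Gamma\,ds.$$

The result is

$$\mu(r)^2\le\mu(r/2)^2+C\min\big\{r\mu(r),\ (r+\omega(r))\mu(r)^2\big\}.$$

We conclude as in Nagumo's uniqueness criterion. The first alternative gives $\mu(r)\le\mu(r/2)+Cr$. Summing over scales and using Step 1 gives $\mu(r)\le Cr$. The second alternative gives $\mu(r)\le\frac32\mu(r/2)$ for all small $r$. Therefore $\mu(r)\le C(3/4)^kr$ for every $k$, so $\mu(r)=0$.

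**Conclusion.** Let $t_*$ be the infimum of the times $t$ such that $\delta Y=0$ on $[t,T]$. By right continuity, $\delta Y_{t_*}=0$. The argument above then forces $t_*=t_0$.

Lemma 8 now applies on every short compact subinterval of $[t_0,T)$. Since $\delta Y=0$, its martingale part vanishes, so $\delta Z=0$ and $\delta U=0$. Thus (4) holds and $X$ solves (12). Pathwise uniqueness for (12) finishes the proof. ∎

## 8. Classical regularity: proof of Theorem 1(c)

Freeze the coefficients at $u$, and write
$$\mathcal Bv=I_{\psi[u]}v+\nabla v\,f[u],\qquad\mathcal L=\partial_t+\tfrac12a[u]:D^2+\mathcal B .$$
Consider the linear problem $\mathcal Lv+g[u]=0$, $v(T)=h$. By Itô's formula along (12), any solution with finite norms $[\![v]\!]_{p,r,J}$ up to time $T$ satisfies
$$v(t_0,x)=\mathbb E\Big[h(X_T)+\int_{t_0}^Tg[u](s,X_s)\,ds\Big]=u(t_0,x).$$

The function $\mathcal Lh+g[u]$ is bounded. Solving for $v-h$ as in (13) produces such a solution on a short interval ending at $T$. Hence $u$ and $\nabla u$ are uniformly Hölder continuous on $[0,T]\times\mathbb R^n$.

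Consequently, for some $\alpha\in(0,\beta)$, the coefficients $a[u]$, $\psi[u]$, $w[u]$, $f[u]$ and $g[u]$ are $\alpha$-Hölder in the parabolic distance. For $w[u]$, use the second bound in (6), and apply the first to $u(t,\cdot)-u(t',\cdot+x'-x)$.

Applying (5) in the same way to a function $v$ gives, in parabolic Hölder norms,

$$\|\mathcal Bv\|_\alpha\le\omega(r)\|v\|_{2+\alpha}+C_r\big(\|v\|_\alpha+\|\nabla v\|_\alpha+\|D^2v\|_\infty\big).$$

Suppose $v$ vanishes at the right endpoint of an interval of length $\tau$. By interpolation, the bracket is at most $o(1)\|v\|_{2+\alpha}$ as $\tau\to0$. Choosing $r$ and then $\tau$ small makes the norm of $\mathcal B$ on such functions as small as we wish, uniformly in the position of the interval.

Schauder theory [11, Theorem IV.5.1] gives a bounded solution operator from $C_b^{\alpha/2,\alpha}$ to $C_b^{1+\alpha/2,2+\alpha}$ for $\partial_t+\frac12a[u]:D^2$ with zero terminal value. After subtracting the terminal value, the contraction principle solves the linear problem on each interval of length $\tau$. Finitely many steps give a solution in $C_b^{1+\alpha/2,2+\alpha}([0,T]\times\mathbb R^n)$, and it equals $u$. ∎

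## 9. Proofs of Proposition 2 and Corollary 3

For a tame solution put $\mu(t)=\sup_{s\ge t}\|Y_s\|_{L^\infty}$. By the observation opening Section 7 and the monotonicity of $\mu$, we have $\|U_t\|_\infty\le2\mu(t)$ a.e.

**(I1).** For $Y\ne0$ let $Z'=Z-YY^\top Z/|Y|^2$. Then $Z'^\top Y=0$, $|Z'|\le|Z|$ and $|Y||Z-Z'|=|Z^\top Y|$. By (I1) and the local Lipschitz property,

$$Y\cdot g\le\tfrac12Q+c_1+(c_2+4c_3)\mu^2+C|Z^\top Y|.$$

This also holds when $Y=0$. In Itô's formula for $|Y|^2$, the last term is removed by a Girsanov transformation of $B$ with bounded drift. This transformation does not change the compensator of $N$. Thus

$$\mu(t)^2\le\|h\|_\infty^2+2\int_t^T\big(c_1+(c_2+4c_3)\mu(s)^2\big)ds,$$

and Gronwall's lemma gives $\mu\le M$.

**(I2).** The same projection, with $\xi_i$ in place of $Y$, gives
$$\xi_i\cdot g\le c(1+3\mu)+j_\kappa(\xi_i\cdot U)+C|Z^\top\xi_i|.$$
After a bounded Girsanov transformation, the process
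$$\exp\Big(\kappa\,\xi_i\cdot Y_t+\kappa c\int_{t_0}^t(1+3\mu)\,ds\Big)$$
is a submartingale. Hence $\xi_i\cdot Y_t\le|\xi_i|\|h\|_\infty+c\int_t^T(1+3\mu)ds$. Positive spanning gives $|y|\le C\max_i\xi_i\cdot y$, and Gronwall's lemma applies.

**(S).** Given $K$ and $y_0$, let $\bar B_\rho(y_*)$ be the smallest ball containing $K$. Then $0<\rho\le M$. Choose $\delta\in(0,1)$ with $\gamma(1+2\delta)M<1$, and set

$$\xi=y_*+\delta(y_0-y_*),\qquad H(y)=|y-\xi|^2.$$

By minimality of $\rho$,
$$H(y_0)\le(1-\delta)^2\rho^2<\rho^2\le\max_KH.$$
Near $K$ we have $|y-\xi|\le(1+2\delta)M$, and so

$$\mathcal AH\ge\big(1-\gamma(1+2\delta)M\big)Q-C_0|z^\top\nabla H|(1+\sqrt Q)-C(1+\chi\|w\|_\nu^2).$$

By Young's inequality, $H$ is a $\chi$-Lyapunov function near $K$.

**(T).** Fix $y_0$, and put $\Xi_i=\sum_{j<i}Q_j+\chi\|w\|_\nu^2$. We construct $H_{m+1},\dots,H_1$ such that, on $\bar B_M$,

$$\mathcal AH_i\ge cQ-C\big(1+|z^\top\nabla H_i|^2+\Xi_i\big).\tag{18}$$

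Since $\Xi_{m+1}\ge Q$, we may start with $H_{m+1}=0$. Given $H_{i+1}$, Lemma 5 provides $G=e^{\lambda H_{i+1}}$ with

$$\mathcal AG\ge c'Q+C_0|z^\top\nabla G|(1+\sqrt Q)-C'(1+Q_i+\Xi_i).$$

Let $F=\cosh(\alpha(y^i-y_0^i))$. We have
$$\partial_\alpha\big[\alpha^{-1}(e^{\alpha s}-1-\alpha s)\big]=\int_0^ste^{\alpha t}dt\ge\tfrac12s^2e^{-\alpha|s|}.$$
So there is $c_0>0$ such that $(j_\alpha-j_\kappa)(\pm w^i)\ge c_0\|w^i\|_\nu^2$ for all $\alpha\ge2\kappa$ and $\|w\|_\infty\le2M$. For large $\alpha$, direct computation gives

$$
\begin{aligned}
\mathcal AF&=\tfrac{\alpha^2}2F|z^i|^2-(z^\top\nabla F)\cdot l^i+\tfrac\alpha2\sum_\pm e^{\pm\alpha(y^i-y_0^i)}\big(j_\alpha(\pm w^i)\mp g_0^i\big)\\
&\ge c_0\alpha Q_i-C_0|z^\top\nabla F|(1+\sqrt Q)-C_\alpha\big(1+\Xi_i+\vartheta(Q)\big).
\end{aligned}
$$

Choose $\alpha$ with $c_0\alpha\ge C'$, and put $H_i=F+G$. Add the two inequalities and use $|z^\top\nabla F|\le|z^\top\nabla H_i|+|z^\top\nabla G|$. Young's inequality and $\vartheta(s)=o(s)$ then give (18).

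Thus $H_1$ is a $\chi$-Lyapunov function on $\bar B_M$. By construction, $y_0$ is its unique minimum point, which proves (L$_\chi$). ∎

**Proof of Corollary 3.** Young's inequality gives $2y\cdot g\le Q+C(1+|y|^2)$ everywhere, so (I1) holds. Condition (S) holds with $\chi=0$ on every ball, because $\gamma$ may be taken arbitrarily small. Theorem 1 therefore gives existence, and uniqueness among solutions with bounded $Y$.

For a square-integrable solution, the backward equation gives $\mathbb E\sup_t|Y_t|^2<\infty$. The inequality above then makes $e^{Ct}(1+|Y_t|^2)$ a submartingale. Its terminal value is bounded, so $Y$ is bounded. ∎
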